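\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\bQl}{\bar{\mathbf{Q}}_{\ell}}
\newcommand{\mcF}{\mathscr{F}}
\newcommand{\mcG}{\mathscr{G}}
\newcommand{\mcH}{\mathscr{H}}
\newcommand{\mcL}{\mathscr{L}}
\newcommand{\mcS}{\mathscr{S}}
\newcommand{\mods}[1]{\,(\mathrm{mod}\,{#1})}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Swan}{Swan}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

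\begin{document}

\title{Exponential sums, squarefree moduli and degeneration to Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Kowalski and Soundararajan on
  the first and second moments, over squarefree moduli, of the
  exponential sums of an indecomposable polynomial. A comparison with
  the Gauss sums of the leading monomial replaces the study of
  monodromy groups, and makes the saving in the first moment explicit.
\end{abstract}

\maketitle

\section{Introduction}

A quadratic Gauss sum to an odd modulus $q$ has size exactly
$\sqrt{q}$. Kowalski and Soundararajan~\cite{ks} showed that
indecomposable polynomials of higher degree behave differently: their
complete sums are $o(\sqrt{q})$ for almost all squarefree $q$. The
purpose of this note is to give a simpler proof of their theorem.

\subsection{Exponential sums with polynomial phases}

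Fix $f\in\Qq[X]$ of degree $d\geq 3$, and write $e(z)=e^{2\pi iz}$.
When $q$ is squarefree, and coprime both to $a$ and to the denominators
of $f$, put
$$
W(a;q)=\frac{1}{\sqrt{q}}\sum_{x\mods{q}}e\Bigl(\frac{af(x)}{q}\Bigr).
$$
In all other cases put $W(a;q)=0$. The polynomial $f$ is
\emph{indecomposable} if it is not a composition of two polynomials in
$\Qq[X]$ of degree at least $2$.

\begin{theorem}\label{th-main}
  Suppose that $f$ is indecomposable. The following bounds hold for all
  $a\geq 1$ and $x\geq 2$, with implied constants depending only on $f$.
  \par
  \emph{(1)} We have
  $$
  \sum_{q\leq x}|W(a;q)|^2\ll x.
  $$
  \par
  \emph{(2)} With $\gamma=1/(2d^4\varphi(d))$, we have
  $$
  \sum_{q\leq x}|W(a;q)|\ll \frac{x}{(\log x)^{\gamma}}.
  $$
\end{theorem}

This contains~\cite[Th.\,1.1]{ks}, where (1) has an extra factor
$(\log\log x)^{(d-1)^2}$ and (2) has an unspecified exponent
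$\gamma(d)>0$.

The mean square of $|W(a;p)|$ is $1$ on average over primes $p$. The
difficulty in (2) is therefore to show that $|W(a;p)|$ does not stay
close to $1$. We do this one prime at a time, with no hypothesis on the
polynomial beyond its degree.

\begin{theorem}\label{th-var}
  Let $d\geq 3$ and let $p\equiv 1\mods{d}$ be prime. The sums attached
  to any $f\in\Ff_p[X]$ of degree $d$ satisfy
  $$
  \frac{1}{p-1}\sum_{a\in\Ff_p^{\times}}\bigl(|W(a;p)|^2-1\bigr)^2
  \geq \frac{1}{d^2}-\frac{d^4}{\sqrt{p}}.
  $$
\end{theorem}

Here is the idea. For $t\neq 0$, the normalized sum with phase
$bt^df(X/t)$ is $W(bt^d;p)$. At $t=0$ this phase becomes a monomial,
still of degree $d$, and we get a Gauss sum whose mean square over $b$
is $d-1$ instead of $1$. It remains to observe that the trace function
of a pure lisse sheaf cannot be large at one point unless it is large in
mean square.

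\subsection{Twisted-multiplicative functions}

Consider a function $V(a;q)$, defined for $q$ squarefree and $a$
invertible modulo $q$, and extended by zero. It is
\emph{twisted-multiplicative} if $V(a;1)=1$ and
\begin{equation}\label{eq-twist}
  V(a;rs)=V(a\bar{r};s)V(a\bar{s};r)\qquad\text{for }(r,s)=1,
\end{equation}
the inverses being taken modulo $s$ and $r$ respectively. By the Chinese
Remainder Theorem, $|W|$ and $|W|^2$ are examples. We pass from primes
to squarefree moduli by the following estimate.

\begin{theorem}\label{th-twist}
  Let $V$ be twisted-multiplicative, with $0\leq V(a;p)\leq M$ for some
  $M\geq 1$ and all $a$ and $p$. Let $g(p)$ be the mean of $V(a;p)$ over
  $a\in\Ff_p^{\times}$. Then, uniformly for $a\geq 1$ and $x\geq 2$,
  $$
  \sum_{q\leq x}V(a;q)\ll_M
  \frac{x}{\log x}\exp\Bigl(\sum_{p\leq x}\frac{g(p)}{p}\Bigr).
  $$
\end{theorem}

\subsection{Earlier work}

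The idea of using~\eqref{eq-twist} to create an average over residue
classes is due to Hooley~\cite{hooley}. Fouvry and Michel~\cite{fm}
combined it with Katz's computations of monodromy groups to treat
generic phases. To reach every indecomposable polynomial, Kowalski and
Soundararajan bound the fourth moment of $W(a;p)$ from below for a
positive proportion of primes~\cite[Th.\,1.2]{ks}. For this they must
control the action of Frobenius on the invariants of an unknown
monodromy group. They use the semisimplicity and irreducibility of its
identity component, construct a Galois representation of $\Qq$ relating
the different primes, show by $\ell$-adic Lie theory that its image is
finite, and bound that image using Jordan's theorem and the
classification of semisimple groups.

Theorem~\ref{th-var}, which is the new point here, makes all these steps
unnecessary. We keep the overall plan of~\cite{ks}, and like that paper
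we rely on Deligne's work on the Riemann Hypothesis~\cite{deligne}. We
do not reprove the finer dichotomy for the fourth moment in~\cite{ks},
or the results there on several polynomials. The proof of
Theorem~\ref{th-var} uses the familiar quasi-orthogonality of trace
functions (see for instance~\cite{fkm}), and the substitution $a=bt^d$
is suggested by Katz's description of the local monodromy of these sums
at $a=0$ (see~\cite[Lemma 7.10.4]{katz-esde}).

No novelty is claimed for the other ingredients, whose proofs are
included for completeness. Theorem~\ref{th-twist} is proved by the
method of Erd\H{o}s~\cite{erdos} and Shiu~\cite{shiu}, and sharpens the
corresponding bound of~\cite{ks} by a power of $\log\log x$. For
Kloosterman sums this loss was removed by Xi~\cite{xi} (see the account
in~\cite[\S 1.4]{sono}), and Sono~\cite[Prop.\,3.1]{sono} treats those
sums in short intervals with the same factorization of the modulus as
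below. The results of Section~\ref{sec-prelim} are due to
Fried~\cite{fried} and Shao~\cite[Th.\,2.1]{shao}, and the counting
argument in Lemma~\ref{lm-irred} is Schur's
(see~\cite[Ch.\,IV]{wielandt}).

\subsection*{Outline of the paper}

Section~\ref{sec-twist} deals with Theorem~\ref{th-twist}, and
Section~\ref{sec-prelim} with the second moment modulo primes. In
Section~\ref{sec-main} we deduce Theorem~\ref{th-main} from these and
from Theorem~\ref{th-var}, whose proof occupies Section~\ref{sec-var}.
Sheaves appear only in that last section.

\section{Twisted-multiplicative functions: Proof of Theorem~\ref{th-twist}}
\label{sec-twist}

We use the upper bound sieve in the following form (see~\cite[Lemma
2]{shiu}; the cases $z<2$ and $y\leq s$ are trivial). If $(t,s)=1$ and
$z>1$, then the number of positive integers $r\leq y$ with
$r\equiv t\mods{s}$ and with no prime factor $\leq z$ is
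\begin{equation}\label{eq-sieve}
  \ll \frac{y}{\varphi(s)\log z}+z^2.
\end{equation}

Given a squarefree $q\leq x$, list its prime factors in increasing
order, and write $q=sr$, where $s$ is the longest initial product not
exceeding $x^{1/3}$. If $r>1$, let $u\geq 1$ be the integer such that
the least prime factor of $r$ lies in $(x^{1/(u+1)},x^{1/u}]$. If $r=1$,
let $u=1$. In both cases $r$ has at most $u$ prime factors, all larger
than $x^{1/(u+1)}$, and $s$ belongs to
$$
\mcS_u=\{s\text{ squarefree}\,:\, x^{1/3-1/u}\leq s\leq x^{1/3},\
p\mid s\Rightarrow p\leq x^{1/u}\}.
$$
In particular $V(a;q)\leq M^uV(a\bar{r};s)$ by~\eqref{eq-twist}.

Fix $u$ and $s$. By~\eqref{eq-sieve} with $y=x/s$ and $z=x^{1/(8u)}$,
each invertible class modulo $s$ contains $\ll ux/(s\varphi(s)\log x)$
possible values of $r$; the term $z^2\leq x^{1/4}$ is absorbed because
$s\leq x^{1/3}$. The mean of $V(\,\cdot\,;s)$ over the invertible
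classes is $g(s)=\prod_{p\mid s}g(p)$, again by~\eqref{eq-twist}. Hence
\begin{equation}\label{eq-u}
  \sum_{q\leq x}V(a;q)\ll \frac{x}{\log x}
  \sum_{u\geq 1}uM^u\sum_{s\in\mcS_u}\frac{g(s)}{s}.
\end{equation}

We bound the inner sum by Rankin's trick. Put $A=3\log(2M)$,
$w=x^{1/u}$ and $\eta=A/\log w$. For $s\in\mcS_u$ we have
$s^{\eta}\geq e^{-A}(2M)^u$, and for $p\leq w$ we have
$p^{\eta}\leq 1+e^A\log p/\log w$ by convexity. Since $g(p)\leq M$ and
$\sum_{p\leq w}(\log p)/p\ll\log w$, it follows that
$$
\sum_{s\in\mcS_u}\frac{g(s)}{s}
\leq \frac{e^A}{(2M)^u}\exp\Bigl(\sum_{p\leq w}\frac{g(p)p^{\eta}}{p}\Bigr)
\ll_M \frac{1}{(2M)^u}\exp\Bigl(\sum_{p\leq x}\frac{g(p)}{p}\Bigr).
$$
As $\sum u2^{-u}$ converges, the theorem follows from~\eqref{eq-u}.

\section{Preliminary results on the second moment}\label{sec-prelim}

For $k=1,2$, we write
$$
m_k(p)=\frac{1}{p-1}\sum_{a\in\Ff_p^{\times}}|W(a;p)|^k.
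$$
The second moment is governed by the polynomial
$\Phi(X,Y)=(f(X)-f(Y))/(X-Y)$.

\begin{lemma}[Fried]\label{lm-irred}
  If $f$ is indecomposable, then $\Phi$ is irreducible in $\Qq[X,Y]$.
\end{lemma}

\begin{proof}
  We may take $f$ monic. Let $\Gamma$ be the Galois group of $f(X)-T$
  over $\Qq(T)$, and let $y$ be a root. By L\"uroth's theorem for
  polynomials (see~\cite[Ch.\,1]{schinzel}), a field strictly between
  $\Qq(f(y))$ and $\Qq(y)$ would give a decomposition of $f$. So
  $\Gamma$ is primitive: an invariant equivalence relation on the roots
  either is equality or has a single class. As $\Phi$ is monic in $X$,
  it suffices to show that the stabilizer of one root is transitive on
  the others.

  Put $T=U^d$, and solve $f(\xi(U))=U^d$ with $\xi\in U+\Qq[[1/U]]$.
  The roots are the series $\xi(\zeta^jU)$, where $\zeta=e(1/d)$, and we
  label them by $j\in\Zz/d\Zz$. The automorphisms $U\mapsto\zeta U$ and
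  $\zeta\mapsto\zeta^k$ of $\Qq(\zeta)((1/U))$, for $(k,d)=1$, show that
  $\Gamma$ contains the translations and the multiplications by units.

  Let $l$ be a prime factor of $d$, and $P\subset\Zz/d\Zz$ the subgroup
  of order $l$. The units are transitive on the non-zero elements of
  $P$. So if the conclusion fails, the stabilizer of $0$ has an orbit
  $S$ disjoint from $P$. The directed graph with an edge $i\to j$
  whenever $j-i\in S$ is $\Gamma$-invariant, and so is the number
  $n(i,j)$ of walks of length $l$ from $i$ to $j$. Permuting the steps
  of a walk cyclically gives
  $$
  n(i,j)\equiv|\{s\in S\,:\,ls=j-i\}|\mods{l}.
  $$
  The pairs with $l\nmid n(i,j)$ therefore generate an invariant
  equivalence relation whose classes lie in cosets of the proper
  subgroup $l\Zz/d\Zz$. This relation must be equality. For $s\in S$ we
  have $ls\neq 0$, so $|S\cap(s+P)|\equiv n(0,ls)\equiv 0\mods{l}$, and
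  thus $s+P\subset S$. Hence the invariant equivalence relation
  $i+S=j+S$ is not equality. It then has a single class, which forces
  $S=\Zz/d\Zz$, a contradiction.
\end{proof}

\begin{corollary}\label{cor-second}
  If $f$ is indecomposable, then for $x\geq 2$,
  $$
  \sum_{p\leq x}\frac{m_2(p)}{p}=\log\log x+O_f(1).
  $$
\end{corollary}

\begin{proof}
  For large $p$, orthogonality of characters gives
  \begin{equation}\label{eq-parseval}
    (p-1)m_2(p)=|\{(x,y)\in\Ff_p^2\,:\,f(x)=f(y)\}|-p,
  \end{equation}
  which is the number of zeros of $\Phi$ in $\Ff_p^2$, up to $O(1)$. By
  the lemma, the irreducible factors of $\Phi$ over $\bar{\Qq}$, taken
  monic in $X$, are distinct and form one Galois orbit. Let $K$ be the
  field of definition of one of them. Modulo a prime of $\bar{\Qq}$
  above a large $p$, they remain distinct and absolutely irreducible,
  and the number fixed by Frobenius is the number $\nu(p)$ of prime
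  ideals of $K$ of norm $p$. A fixed factor has $p+O(\sqrt{p})$ zeros in
  $\Ff_p^2$ by Weil's theorem. Any other factor shares these zeros with
  its image under Frobenius, and so has $O(1)$ of them by B\'ezout's
  theorem. Thus $m_2(p)=\nu(p)+O(p^{-1/2})$. Finally,
  $\sum_{p\leq x}\nu(p)/p=\log\log x+O(1)$ by the prime ideal theorem.
\end{proof}

\section{Proof of Theorem~\ref{th-main}}\label{sec-main}

For all large $p$ we have Weil's bound $|W(a;p)|\leq d-1$. So
Theorem~\ref{th-twist} applies to $|W|$ and to $|W|^2$, with $M$
depending only on $f$, and gives
\begin{equation}\label{eq-both}
  \sum_{q\leq x}|W(a;q)|^k\ll
  \frac{x}{\log x}\exp\Bigl(\sum_{p\leq x}\frac{m_k(p)}{p}\Bigr)
  \qquad (k=1,2).
\end{equation}
Part (1) now follows from Corollary~\ref{cor-second}.

For part (2), we average over $a$ the identity
$$
y=\frac{1+y^2}{2}-\frac{(y^2-1)^2}{2(y+1)^2},\qquad y=|W(a;p)|.
$$
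This gives $m_1(p)\leq(1+m_2(p))/2$ for every $p$. For large
$p\equiv 1\mods{d}$ we have $y+1\leq d$, and Theorem~\ref{th-var} gives
the better bound
$$
m_1(p)\leq\frac{1+m_2(p)}{2}-\frac{1}{2d^4}+O(p^{-1/2}).
$$
By Corollary~\ref{cor-second} and Mertens' theorem in arithmetic
progressions, we obtain
$$
\sum_{p\leq x}\frac{m_1(p)}{p}\leq
\Bigl(1-\frac{1}{2d^4\varphi(d)}\Bigr)\log\log x+O(1),
$$
and~\eqref{eq-both} yields part (2).

\section{Degeneration to Gauss sums: Proof of Theorem~\ref{th-var}}
\label{sec-var}

We begin by recalling the language, for which~\cite[Ch.\,1--3]{katz-gkm}
is a reference. Choose a prime $\ell\neq p$, identify $\bQl$ with $\Cc$,
and put $\psi(x)=e(x/p)$. By a \emph{sheaf} we mean a lisse
$\bQl$-sheaf on the whole affine line over $\Ff_p$, that is, a
continuous finite-dimensional representation of its fundamental group
$\pi$. Let $\pi^g$ be the geometric fundamental group. The geometric
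Frobenius elements $\Fr_t$, for $t\in\Ff_p$, have a common image $\Fr$
in $\pi/\pi^g$, which generates this group topologically. The
\emph{trace function} of a sheaf $\mcH$ is the function
$t\mapsto\Tr(\Fr_t|\mcH)$ on $\Ff_p$. If $\mcH$ is pure of weight $0$,
this function is bounded by the rank, and its complex conjugate is the
trace function of the dual $\mcH^{\vee}$.

A sheaf of rank $N$ has $N$ non-negative \emph{slopes} at infinity,
whose sum is its Swan conductor. The property of having all slopes
$\leq\sigma$ passes to subquotients, duals and tensor products, as does
purity of weight $0$. We need three standard results, in which
cohomology is taken over $\bar{\Ff}_p$.

\smallskip
(A) \emph{The Euler--Poincar\'e formula}~\cite[\S 2.3]{katz-gkm}. We
have $\chi_c(\Aa^1,\mcH)=\rank(\mcH)-\Swan(\mcH)$.

\smallskip
(B) \emph{The Riemann Hypothesis}~\cite[Th.\,3.3.1]{deligne}. If $\mcH$
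is pure of weight $0$, with trace function $\tau$ and space of
coinvariants $\mcH_{\pi^g}$, then
$$
\Bigl|\frac{1}{p}\sum_{t\in\Ff_p}\tau(t)-\Tr(\Fr|\mcH_{\pi^g})\Bigr|
\leq\frac{\Swan(\mcH)}{\sqrt{p}}.
$$
Indeed, in the trace formula we have $H^0_c=0$ and
$H^2_c=\mcH_{\pi^g}(-1)$, while $H^1_c$ has weights $\leq 1$ and, by
(A), dimension at most $\Swan(\mcH)$.

\smallskip
(C) \emph{Deligne's theorem on polynomial phases}~\cite[3.7.2.3,
3.7.3]{deligne}. Let $Q$ be a polynomial in $n$ variables over a finite
field of characteristic $p$, of degree $d$ prime to $p$, whose leading
form defines a smooth projective hypersurface. (This is automatic for
$n=1$, and means that the form has no repeated linear factor for $n=2$.)
Then $H^i_c(\Aa^n,\mcL_{\psi(Q)})$ vanishes for $i\neq n$, and for $i=n$
it has dimension $(d-1)^n$ and is pure of weight $n$. In an algebraic
family of such polynomials, these spaces form a lisse sheaf on the base.

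\smallskip
The next lemma says that one large value of a trace function forces a
large mean square.

\begin{lemma}\label{lm-point}
  Let $\mcG$ be a sheaf of rank $N\geq 1$, pure of weight $0$, with all
  slopes $\leq\sigma$. Its trace function $\tau$ satisfies
  $$
  \frac{1}{p}\sum_{t\in\Ff_p}|\tau(t)|^2\geq
  \Bigl(\frac{1}{N^2}-\frac{\sigma}{\sqrt{p}}\Bigr)|\tau(0)|^2.
  $$
\end{lemma}

\begin{proof}
  The function $\tau$ is the sum of the trace functions of the
  Jordan--H\"older factors of $\mcG$, as a representation of $\pi$.
  Discard those functions which are zero, and group together those which
  are proportional. This gives $\tau=\sum c_i\tau_i$ with $c_i\in\Cc$,
  where the $\tau_i$ are non-zero and pairwise non-proportional, and are
  the trace functions of irreducible factors $\mcG_i$ whose ranks
  satisfy $\sum n_i\leq N$.

  We apply (B) to $\mcG_i\otimes\mcG_j^{\vee}$, whose space of
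  coinvariants is dual to $\Hom_{\pi^g}(\mcG_i,\mcG_j)$. Suppose that
  $h$ is an eigenvector of $\Fr$ in the latter space, with eigenvalue
  $\lambda$, so that
  $$
  \Fr_t\circ\, h=\lambda\, h\circ\Fr_t\qquad\text{for all }t\in\Ff_p.
  $$
  The kernel and image of $h$ are stable under $\pi^g$ and $\Fr_0$,
  hence under $\pi$. So $h$ is bijective, and taking traces gives
  $\tau_j=\lambda\tau_i$. This forces $i=j$ and $\lambda=1$. The main
  term in (B) is therefore $0$ if $i\neq j$, and is
  $\dim\Hom_{\pi^g}(\mcG_i,\mcG_i)\geq 1$ if $i=j$. The error is at most
  $\sigma n_in_j/\sqrt{p}$.

  Put $B=\sum|c_i|n_i$. Expanding the square and using the
  Cauchy--Schwarz inequality, we get
  $$
  \frac{1}{p}\sum_{t\in\Ff_p}|\tau(t)|^2\geq
  \sum_i|c_i|^2-\frac{\sigma B^2}{\sqrt{p}}\geq
  \Bigl(\frac{1}{N^2}-\frac{\sigma}{\sqrt{p}}\Bigr)B^2.
  $$
  Since $|\tau(0)|\leq B$, and there is nothing to prove when the
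  bracket is negative, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-var}]
  Adding a constant to $f$ does not change $|W(a;p)|$. As $p>d$ and $f$
  has at most $d-1$ critical values, we may therefore assume that $f$
  has no repeated root. Let $F(X,T)=T^df(X/T)$ be the associated binary
  form, so that $F(X,0)=cX^d$ with $c\neq 0$. For $b\in\Ff_p^{\times}$
  and $t\in\Ff_p$, put
  $$
  \tau_b(t)=\frac{1}{p}\Bigl|\sum_{x\in\Ff_p}\psi(bF(x,t))\Bigr|^2-1.
  $$

  \textbf{Step 1.} We check that Lemma~\ref{lm-point} applies to
  $\tau_b$. The polynomial $bF(X,t)$ has degree $d$ for every $t$,
  including $t=0$. By (C) with $n=1$, the spaces
  $H^1_c(\Aa^1,\mcL_{\psi(bF(X,t))})$ form a sheaf $\mcF$ on the
  $t$-line, of rank $d-1$ and pure of weight $1$, with trace function
  $-\sum_x\psi(bF(x,t))$. The Leray spectral sequence and (C) with $n=2$
  give
  $$
  \chi_c(\Aa^1,\mcF)=-\chi_c(\Aa^2,\mcL_{\psi(bF)})=-(d-1)^2,
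  $$
  so that $\Swan(\mcF)=d(d-1)$ by (A). The sheaf of endomorphisms of
  $\mcF$ of trace zero is then pure of weight $0$, of rank $N=d(d-2)$,
  with slopes at most $d(d-1)$, and its trace function is $\tau_b$.
  Applying the lemma and moving the term $t=0$ to the right, we find
  \begin{equation}\label{eq-family}
    \frac{1}{p-1}\sum_{t\in\Ff_p^{\times}}\tau_b(t)^2\geq
    \Bigl(\frac{1}{d^2(d-2)^2}-\frac{d^2}{\sqrt{p}}\Bigr)\tau_b(0)^2.
  \end{equation}
  We may suppose that the bracket is positive, since otherwise the bound
  claimed in the theorem is negative.

  \textbf{Step 2.} We average~\eqref{eq-family} over
  $b\in\Ff_p^{\times}$. For $t\neq 0$, the substitution $x\mapsto tx$
  shows that
  $$
  \tau_b(t)=|W(bt^d;p)|^2-1.
  $$
  So the average of the left-hand side is exactly the quantity to be
  bounded. For $t=0$, note that $x^d=y^d$ has $1+d(p-1)$ solutions in
  $\Ff_p^2$, because $p\equiv 1\mods{d}$. By orthogonality, as
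  in~\eqref{eq-parseval}, the mean of $\tau_b(0)$ is
  $$
  \frac{1+d(p-1)-p}{p-1}-1=d-2.
  $$
  The mean of $\tau_b(0)^2$ is thus at least $(d-2)^2$, and the average
  of the right-hand side of~\eqref{eq-family} is at least
  $d^{-2}-d^4/\sqrt{p}$.
\end{proof}

\begin{remark}
  For a general prime $p>d$, the mean of $\tau_b(0)$ is $\gcd(d,p-1)-2$.
  This is where the congruence condition on $p$ enters. For $d=2$ the
  mean vanishes, as it must in view of the size of quadratic Gauss sums.
\end{remark}

\end{document}
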